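\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathscr E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\CP}{C_{\rm P}}
\newcommand{\CL}{C_{\rm LS}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title{\bf Sharp Log-Sobolev and Poincar\'e Inequalities for Convolution Probability Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(\dd x)=\e^{-V(x)}\dd x$ satisfy the log-Sobolev inequality on $\R^d$, with $\Hess_V\le2\lambda I$, and let $\nu$ be a probability measure with $\nu(\e^{\lambda\theta|\cdot|^2})<\infty$ for some $\theta>1$. We prove the log-Sobolev inequality for $\mu*\nu$ with a dimension-free constant. For Gaussian $\mu$ this constant is optimal up to an absolute factor, for all values of $\theta$ and of the exponential moment. At the critical value $\theta=1$ the log-Sobolev inequality may fail, but the Poincar\'e inequality still holds. For Gaussian $\mu$ and compactly supported $\nu$ we find the best constant exactly: among all $\nu$ whose support has a given diameter, the symmetric two-point measure is extremal in every dimension, as suggested by Zimmermann.
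\end{abstract}

\section{Introduction}

The Poincar\'e and log-Sobolev inequalities control the convergence of diffusion semigroups and the concentration of measure, see \cite{BGL}. Suppose that a random variable with a good law $\mu$ is perturbed by an independent one with law $\nu$. We ask whether these inequalities survive, and with what constants, when $\nu$ itself satisfies neither of them.

For a probability measure $\rho$ on $\R^d$, let $\CP(\rho),\CL(\rho)\in[0,\infty]$ be the smallest constants such that, for all $f\in C_b^1(\R^d)$,
\begin{align*}
\Var_\rho(f)&:=\rho(f^2)-\rho(f)^2\le \CP(\rho)\,\rho(|\nabla f|^2),\\
\Ent_\rho(f^2)&:=\rho(f^2\log f^2)-\rho(f^2)\log\rho(f^2)\le 2\CL(\rho)\,\rho(|\nabla f|^2).
\end{align*}
Then $\CP\le\CL$, and both equal $t$ for the centered Gaussian measure $\gamma_t$ with covariance $tI$, see \cite{G}.

Let $\mu=\gamma_{1/(2\lambda)}$, whose density is proportional to $\e^{-\lambda|x|^2}$. Extending the work of Zimmermann \cite{Z} on compactly supported $\nu$, Wang and Wang \cite{WW} proved that $\CL(\mu*\nu)<\infty$ if $\nu(\e^{\lambda\theta|\cdot|^2})<\infty$ for some $\theta>1$. They gave no estimate of the constant, and asked whether $\theta>1$ is sharp. Block, Jia, Polyanskiy and Rakhlin \cite{BJPR} showed that no $\theta<1$ suffices, which leaves the case $\theta=1$. Chen, Chewi and Niles-Weed \cite{CCN} obtained a dimension-free estimate in terms of $(\nu\otimes\nu)(\e^{2\lambda\theta'|z-z'|^2})$ with $\theta'>1$. This quantity is finite if $\theta>4$, and can be finite only if $\nu$ has the above moment for some $\theta>2$.

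Our first result gives the right order of the constant in the whole range $\theta>1$. It also replaces the Gaussian measure by any probability measure such that
\begin{equation}\tag{A}\label{A}
\mu(\dd x)=\e^{-V(x)}\dd x,\qquad V\in C^1(\R^d),\qquad V-\lambda|\cdot|^2\ \text{is concave},
\end{equation}
where $\lambda>0$. For $V\in C^2(\R^d)$ this means $\Hess_V\le 2\lambda I$; no lower bound is required. Define the increasing function
$$J(r):=\frac{\e^{r^2/2}}{\sqrt{1+r^2}}\quad(r\ge0),\qquad J(r):=\frac1{1+r^2}\quad(r<0),$$
and let
$$F(\theta,R):=J(R)\Big(\frac{\theta}{\theta-1}+\frac1{(\theta-1)^2(1+R^2)}\Big),\qquad \theta>1,\ R>0.$$

\begin{thm}\label{T1}
There is an absolute constant $c>0$ such that the following holds for all $d\ge1$, $\lambda,R>0$ and $\theta>1$.
\begin{enumerate}
\item[$(1)$] If $\mu$ satisfies \eqref{A} and $\nu$ is a probability measure with
\begin{equation}\label{M}
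\nu(\e^{\lambda\theta|\cdot|^2})\le \e^{\theta R^2/2},
\end{equation}
then $\CL(\mu*\nu)\le c\,F(\theta,R)\,\CL(\mu)$.
\item[$(2)$] If $\mu=\gamma_{1/(2\lambda)}$, then $\CL(\mu*\nu)\ge c^{-1}F(\theta,R)\,\CL(\mu)$ for some $\nu$ satisfying \eqref{M}.
\end{enumerate}
\end{thm}

Thus the worst constant grows like $M^{1/\theta}/\sqrt{\log M}$ in the moment $M=\nu(\e^{\lambda\theta|\cdot|^2})$, and blows up like $(\theta-1)^{-2}$ as $\theta\downarrow1$. The next result settles the critical case. More generally, it determines which radial moment conditions imply each of the two inequalities.

\begin{thm}\label{T2}
$(1)$ If $\mu$ satisfies \eqref{A} and \eqref{M} holds with $\theta=1$, then
$$\CP(\mu*\nu)\le \CP(\mu)+30\lambda^{-1}J(R).$$
Next, let $\mu=\gamma_{1/(2\lambda)}$ and let $w:[0,\infty)\to[1,\infty)$ be measurable.
\begin{enumerate}
\item[$(2)$] $\CL(\mu*\nu)<\infty$ for all $\nu$ with $\nu(w(|\cdot|))<\infty$ if and only if
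$$\liminf_{r\to\infty}r^{-2}\log w(r)>\lambda.$$
In particular, $\nu(\e^{\lambda|\cdot|^2})<\infty$ does not imply the log-Sobolev inequality.
\item[$(3)$] $\CP(\mu*\nu)<\infty$ for all $\nu$ with $\nu(w(|\cdot|))<\infty$ if and only if
$$\liminf_{r\to\infty}r^{-1}\big(\log w(r)-\lambda r^2\big)>-\infty.$$
\end{enumerate}
\end{thm}

Now let $\nu$ be supported in a ball of radius $R$, which corresponds to $\theta=\infty$. Bardet, Gozlan, Malrieu and Zitt \cite{BGMZ} proved $\CP(\gamma_1*\nu)\le\e^{4R^2}$. Their conjecture and Zimmermann's, that $\CL(\gamma_1*\nu)$ also has a dimension-free bound, was proved in \cite{CCN} with the bound $6(1+4R^2)\e^{4R^2}$. The best bound we know of is $\CL(\gamma_1*\nu)\le\e^{R^2}$. It follows from the $\e^{R^2/2}$-Lipschitz transport map of Mikulincer and Shenfeld \cite[Theorem 2]{MS}, whose Lipschitz constant cannot be improved. Zimmermann proposed the symmetric two-point measure as a candidate for the worst $\nu$, see \cite[Section 1]{BGMZ}. We prove that it is indeed the worst. Let
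$$K(R):=\CP\big(\gamma_1*\tfrac12(\delta_{-R}+\delta_R)\big)\quad\text{on }\R.$$

\begin{thm}\label{T3}
Let $d\ge1$ and $t,R>0$. If the support of $\nu$ has diameter at most $2R$, then
$$\CP(\gamma_t*\nu)\le\CL(\gamma_t*\nu)\le t\,K(R/\sqrt t).$$
Both inequalities are equalities for $\nu=\frac12(\delta_{-z}+\delta_z)$ with $|z|=R$. Moreover,
$$K(R)\sim\Big(\frac\pi2\Big)^{3/2}\frac{\e^{R^2/2}}{R}\qquad\text{as }R\to\infty.$$
\end{thm}

The same two-point measure shows that the order $J(R)$ in Theorem \ref{T2}(1) is optimal.

The dilation $x\mapsto\sqrt{2\lambda}\,x$ multiplies $\CP$ and $\CL$ by $2\lambda$, so from now on $\lambda=\frac12$ and $t=1$. We write $a\lesssim b$ if $a\le cb$ for an absolute constant $c$, and $\mu_z:=\mu*\delta_z$. The standard normal density and distribution function on $\R$ are denoted by $\varphi$ and $\Phi$. Lower bounds are proved for $d=1$; they extend to $\R^d$ by placing $\nu$ on the first axis and using functions of $x_1$. Bounded piecewise linear test functions are allowed, by mollification.

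Condition \eqref{A} gives
\begin{equation}\label{sc}
V(x+h)\le V(x)+\langle\nabla V(x),h\rangle+\tfrac12|h|^2,\qquad \langle \nabla V(x+h)-\nabla V(x),h\rangle\le|h|^2.
\end{equation}
Hence $\e^{-V(x)+\langle\nabla V(x),h\rangle}\le\e^{-V(x-h)+|h|^2/2}$, and so
\begin{equation}\label{sg}
\mu(\e^{\langle h,\nabla V\rangle})\le\e^{|h|^2/2},\qquad h\in\R^d.
\end{equation}
In particular, $\mu(\partial_1V)=0$ and $\mu((\partial_1V)^2)\le1$. Integration by parts then yields $\mu(\partial_1f)^2=\mu(f\partial_1V)^2\le\Var_\mu(f)$. Taking $f=n\tanh(x_1/n)$ and letting $n\to\infty$, we get
\begin{equation}\label{one}
\CL(\mu)\ge\CP(\mu)\ge1.
\end{equation}

The two inequalities are studied in the next two sections. We begin with the Poincar\'e inequality, since it is needed for the other one.

\section{Poincar\'e Inequality}

As in \cite{CM,MSc,BGMZ}, we start from the decomposition
\begin{equation}\label{var}
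\Var_{\mu*\nu}(f)=\int\Var_{\mu_z}(f)\,\nu(\dd z)+\Var_\nu(m),\qquad m(z):=\mu_z(f).
\end{equation}
Let $E(z):=\mu_z(|\nabla f|^2)$ and $\E:=\nu(E)=(\mu*\nu)(|\nabla f|^2)$. The first term in \eqref{var} is at most $\CP(\mu)\E$, so the problem is to estimate differences of $m$.

\begin{thm}\label{TP}
Assume \eqref{A} with $\lambda=\frac12$.
\begin{enumerate}
\item[$(1)$] $\CP(\mu*\nu)\le\CP(\mu)+30\,\nu(J(|\cdot|))$. In particular, if \eqref{M} holds for some $\theta\ge1$, then
\begin{equation}\label{P60}
\CP(\mu*\nu)\le\CP(\mu)+60J(R).
\end{equation}
\item[$(2)$] If $\CP(\mu)<\infty$ and $\nu(\e^{|\cdot|^2/2-a|\cdot|})<\infty$ for some $a\ge0$, then $\CP(\mu*\nu)<\infty$.
\end{enumerate}
\end{thm}

The proof rests on the following lemma, which lets us divide the distance between two components in any way we like. Let $G(t):=15J(\max\{t,0\})$.

\begin{lem}\label{Lpair}
Assume \eqref{A} with $\lambda=\frac12$. If $t,t'\in\R$ and $t+t'\ge|z-z'|$, then
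$$(m(z)-m(z'))^2\le2G(t)E(z)+2G(t')E(z').$$
\end{lem}

\begin{proof}
Write $z'=z+D\omega$ with $D\ge 0$ and $|\omega|=1$. Then
$$|m(z')-m(z)|\le\int\mu(\dd y)\int_0^D|\nabla f|(z+y+r\omega)\,\dd r.$$
For each $(y,r)$, either $r+\partial_\omega V(y)\le t$ or $(D-r)+\partial_{-\omega}V(y)\le t'$. Also $z+y+r\omega=z'+y-(D-r)\omega$. So it suffices to prove that, for every unit vector $\omega$, $t\in\R$ and measurable $g\ge0$,
\begin{equation}\label{half}
\int\mu(\dd y)\int_0^\infty 1_{\{r+\partial_\omega V(y)\le t\}}\,g(y+r\omega)\,\dd r\le\sqrt{G(t)\mu(g^2)}.
\end{equation}
The left side equals $\int g(x)j(x)\,\dd x$, where
$$j(x):=\int_0^\infty\e^{-V(x-r\omega)}1_{\{\sigma(x,r)\le t\}}\,\dd r,\qquad\sigma(x,r):=r+\partial_\omega V(x-r\omega).$$
By the Cauchy--Schwarz inequality, it remains to show that $\int j^2\e^V\dd x\le G(t)$.

By \eqref{sc}, $\sigma(x,\cdot)$ is non-decreasing, and for $0\le r'\le r$,
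$$V(x)-V(x-r'\omega)\le r'\sigma(x,r')-\tfrac12r'^2\le r'\sigma(x,r)-\tfrac12r'^2.$$
Write $j^2$ as twice a double integral over $\{r'\le r\}$, and use $\int_0^\infty\e^{r'\sigma-r'^2/2}\dd r'=\Phi(\sigma)/\varphi(\sigma)$. This gives
$$j(x)^2\e^{V(x)}\le2\int_0^\infty\e^{-V(x-r\omega)}1_{\{\sigma(x,r)\le t\}}\frac{\Phi}{\varphi}(\sigma(x,r))\,\dd r.$$
Integrating in $x$, and substituting $y=x-r\omega$ and $\sigma=r+\partial_\omega V(y)$, we obtain
$$\int j^2\e^V\dd x\le2\int_{-\infty}^t\mu(\partial_\omega V\le\sigma)\frac{\Phi(\sigma)}{\varphi(\sigma)}\,\dd\sigma.$$
By \eqref{sg}, $\mu(\partial_\omega V\le\sigma)\le\e^{-\sigma^2/2}$ for $\sigma\le0$. So the range $\sigma\le0$ contributes at most $2\sqrt{2\pi}\int_{-\infty}^0\Phi=2$. If $t>0$, the range $0\le\sigma\le t$ contributes at most
$$2\sqrt{2\pi}\int_0^t\e^{t\sigma/2}\dd\sigma\le2\sqrt{2\pi}\,\e^{t^2/2}\min\{t,2/t\}\le2\sqrt{12\pi}\,J(t)\le13J(t).$$
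Since $J\ge1$ on $[0,\infty)$, this proves \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TP}]
(1) Lemma \ref{Lpair} with $t=|z'|$ and $t'=|z|$ gives
$$\Var_\nu(m)=\frac12\iint(m(z)-m(z'))^2\nu(\dd z)\nu(\dd z')\le2\nu(G(|\cdot|))\,\E,$$
and the first assertion follows from \eqref{var}. By Jensen's inequality, \eqref{M} implies $\nu(\e^{|\cdot|^2/2})\le\e^{R^2/2}$. Since $J(r)\le J(R)(1+\e^{(r^2-R^2)/2})$ for $r\ge0$, we get \eqref{P60}.

(2) Choose $r_0$ such that $B:=\{|z|\le r_0\}$ has $\nu(B)\ge\frac12$. Compare $m$ with its average over $B$, and use Lemma \ref{Lpair} with $t=r_0+a$ and $t'=|z|-a$:
$$\Var_\nu(m)\le2\int\nu(\dd z)\int_B(m(z)-m(z'))^2\nu(\dd z')\le4\big\{G(r_0+a)+\nu(G(|\cdot|-a))\big\}\E.$$
The constant is finite because $G(r-a)\le15\e^{(r-a)^2/2}$.
\end{proof}

To see that (2) is sharp we use a lacunary sequence of atoms, as \cite{BJPR} did for $\theta<1$. Let $0=r_0<r_1<\cdots$ and
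\begin{equation}\label{lac}
\nu=\sum_{k\ge0}p_k\delta_{r_k},\qquad p_0:=1-\sum_{k\ge1}p_k\ge\frac12.
\end{equation}
The density $\varrho$ of $\gamma_1*\nu$ satisfies, for $k\ge1$ and $x\in[r_{k-1},r_{k+1}]$,
\begin{equation}\label{den}
0\le\varrho(x)-p_k\varphi(x-r_k)\le\varphi(x-r_{k-1})+\varphi(r_{k+1}-x).
\end{equation}

\begin{exa}\label{EP}
For $k\ge1$, let $a_k=4r_{k-1}+k$, $r_k\ge4a_k$ and $p_k=2^{-k-1}\e^{a_kr_k-r_k^2/2}$. Then $\CP(\gamma_1*\nu)=\infty$ for $\nu$ in \eqref{lac}.
\end{exa}

\begin{proof}
Let $k\ge2$ and $x_k:=r_k-a_k/2$. For $x\in[x_k,x_k+1]$ we have $x-r_{k-1}\ge r_k-\frac34a_k$ and $r_{k+1}-x\ge15r_k$. So \eqref{den} gives
$$\frac{\varrho(x)}{p_k}\le\varphi(a_k/2-1)+2^{k+1}\e^{-a_kr_k/4}+2^{k+1}\e^{-r_k^2},$$
which tends to $0$ as $k\to\infty$. Let $f_k$ be $0$ on $(-\infty,x_k]$, $1$ on $[x_k+1,\infty)$, and linear in between. Under $\gamma_1*\nu$, the sets $\{f_k=0\}$ and $\{f_k=1\}$ have masses at least $\frac14$ and $p_k/2$. Hence $f_k$ has variance at least $p_k/8$, while its energy is $o(p_k)$.
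\end{proof}

\section{Log-Sobolev Inequality}

We use three arguments. The first gives a defective log-Sobolev inequality with the best leading constant. The second reduces the problem to measures $\nu$ with at most three atoms, and leads to Theorem \ref{T1}. The third solves the Gaussian problem for two atoms exactly.

We shall need Rothaus' tightening lemma, see \cite[Proposition 5.1.3]{BGL}: if
\begin{equation}\label{def}
\Ent_\rho(f^2)\le2A\rho(|\nabla f|^2)+B\rho(f^2),\qquad f\in C_b^1(\R^d),
\end{equation}
then
\begin{equation}\label{tight}
\CL(\rho)\le A+(1+B/2)\CP(\rho).
\end{equation}

\subsection{Entropy Argument}

\begin{thm}\label{TD}
Assume \eqref{A} and \eqref{M} with $\lambda=\frac12$ and $\theta>1$, and let $\CL(\mu)<\infty$. Then, for $f\in C_b^1(\R^d)$ with $(\mu*\nu)(f^2)=1$,
$$\sqrt{\Ent_{\mu*\nu}(f^2)}\le\frac{\theta+1}{\theta-1}\Big(\sqrt{2\CL(\mu)\,\E}+3\sqrt2\,R\Big).$$
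\end{thm}

The idea of absorbing the entropy of the mixing variable by the variational formula is taken from \cite{CCN}. The range $\theta>1$ is reached by comparing every component with a single translate of $\mu$.

\begin{proof}
Denote relative entropy by $H(\cdot|\cdot)$. Let
$$Q:=f^2(\mu*\nu),\qquad Q_z:=\frac{f^2\mu_z}{\mu_z(f^2)},\qquad\tilde\nu(\dd z):=\mu_z(f^2)\nu(\dd z),$$
where $Q_z$ is defined for $\tilde\nu$-a.e.\ $z$. Then $Q=\int Q_z\,\tilde\nu(\dd z)$. Put
$$H:=\Ent_{\mu*\nu}(f^2)<\infty,\qquad H_0:=\int H(Q_z|\mu_z)\,\tilde\nu(\dd z)=\int\Ent_{\mu_z}(f^2)\,\nu(\dd z).$$
We have $H=H_0+H(\tilde\nu|\nu)$ and $H_0\le2\CL(\mu)\E$.

Let $b$ be the mean of $\nu$. By Jensen's inequality, $|b|^2\le\nu(|\cdot|^2)\le R^2$. Next, \eqref{sc} gives
$$V(x-z)\le V(x-b)+\langle\nabla V(x-b),b-z\rangle+\tfrac12|z-b|^2,$$
so that $\mu*\nu\ge\e^{-R^2/2}\mu_b$, again by Jensen's inequality. By this and the convexity of relative entropy,
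\begin{equation}\label{e1}
H\le H(Q|\mu_b)+\tfrac12R^2\le\int H(Q_z|\mu_b)\,\tilde\nu(\dd z)+\tfrac12R^2.
\end{equation}
Let $\zeta:=\int\nabla V(x-z)\,Q_z(\dd x)$. By the variational formula for entropy and \eqref{sg}, $\langle h,\zeta\rangle\le H(Q_z|\mu_z)+\frac12|h|^2$ for all $h$. Thus $|\zeta|^2\le2H(Q_z|\mu_z)$, and \eqref{sc} yields
$$H(Q_z|\mu_b)\le H(Q_z|\mu_z)+\langle\zeta,z-b\rangle+\tfrac12|z-b|^2\le\Big(\sqrt{H(Q_z|\mu_z)}+\frac{|z|+R}{\sqrt2}\Big)^2.$$
The variational formula and \eqref{M} also give $\frac12\tilde\nu(|\cdot|^2)\le\theta^{-1}(H-H_0)+\frac12R^2$. So, by \eqref{e1} and Minkowski's inequality,
$$\sqrt H\le\sqrt{H_0}+\sqrt{\frac{H-H_0}\theta}+\frac{3R}{\sqrt2}.$$
Finally,
$$\sqrt{\frac{H-H_0}{\theta}}\le\frac{\sqrt H-\sqrt{H_0}}2+\frac{\sqrt H+\sqrt{H_0}}{2\theta}.$$
Therefore $(\theta-1)\sqrt H\le(\theta+1)\sqrt{H_0}+3\sqrt2\,\theta R$, which implies the assertion.
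\end{proof}

The next example shows that the factor $\frac{\theta+1}{\theta-1}$ cannot be lowered, whatever the additive constant.

\begin{exa}\label{EL}
Let $\theta\ge1$, and let $\nu$ be as in \eqref{lac} with $r_k/r_{k+1}\to0$ and $r_k^{-2}\log p_k\to-\theta/2$. If $\rho=\gamma_1*\nu$ satisfies \eqref{def} with finite $A$ and $B$, then $\theta>1$ and $A\ge\big(\frac{\theta+1}{\theta-1}\big)^2$.
\end{exa}

\begin{proof}
Fix $\xi>\frac{\theta+1}2$, so that $\theta+(\xi-1)^2<\xi^2$. Uniformly in $|x-\xi r_k|\le1$, the logarithms of $p_k\varphi(x-r_k)$, $\varphi(x-r_{k-1})$ and $\varphi(r_{k+1}-x)$, divided by $-r_k^2/2$, tend to $\theta+(\xi-1)^2$, $\xi^2$ and $\infty$ respectively. By \eqref{den}, $\varrho(x)=(1+o(1))p_k\varphi(x-r_k)$ on this interval. Take $\chi\in C_c^1((-1,1))$ with $\int\chi^2=1$, and let
$$f_k(x):=\chi(x-\xi r_k)\big(p_k\varphi(x-r_k)\big)^{-1/2}.$$
Then $\rho(f_k^2)\to1$ and
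$$\frac{\Ent_\rho(f_k^2)}{r_k^2}\to\frac{\theta+(\xi-1)^2}2,\qquad\frac{\rho((f_k')^2)}{r_k^2}\to\frac{(\xi-1)^2}4.$$
Hence $A\ge1+\theta/(\xi-1)^2$. Now let $\xi\downarrow\frac{\theta+1}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assertion (1) is \eqref{P60} after rescaling.

(2) If the lower limit exceeds $\frac12$, then $\nu(w(|\cdot|))<\infty$ implies \eqref{M} for some $\theta>1$ and $R>0$. So $\CL(\mu*\nu)<\infty$ by Theorem \ref{TD}, \eqref{P60} and \eqref{tight}. Otherwise, choose $r_k\ge k(1+r_{k-1})$ with $w(r_k)\le\e^{(1/2+1/k)r_k^2}$, and put $p_k=2^{-k-1}\e^{-(1/2+1/k)r_k^2}$. Then $\nu(w(|\cdot|))<\infty$, and $\CL(\mu*\nu)=\infty$ by Example \ref{EL} with $\theta=1$.

(3) Sufficiency follows from Theorem \ref{TP}(2). If the lower limit is $-\infty$, the points $r_k$ in Example \ref{EP} can be chosen inductively so that $w(r_k)\le\e^{r_k^2/2-a_kr_k}$. Then $\nu(w(|\cdot|))<\infty$ and $\CP(\mu*\nu)=\infty$.
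\end{proof}

\subsection{Extreme Point Argument}

Once $f$ and $(\mu*\nu)(f^2)$ are fixed, the log-Sobolev inequality is linear in $\nu$. It therefore suffices to check it on the extreme points of a moment set, which have few atoms (cf.\ \cite{Wi}). The same principle underlies the localization method of \cite{FG}.

\begin{lem}\label{Lred}
Let $\mu,\nu$ be arbitrary probability measures on $\R^d$, and let $S$ be the support of $\nu$.
\begin{enumerate}
\item[$(1)$] $\CL(\mu*\nu)\le\sup\CL(\mu*\nu')$, where $\nu'$ runs over the probability measures supported by at most two points of $S$.
\item[$(2)$] For any $\nu$-integrable $w:S\to\R$, the same holds with $\nu'$ running over the probability measures supported by at most three points of $S$ such that $\nu'(w)=\nu(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (2); for (1), drop the constraint on $w$. Suppose that the supremum $C$ is finite, fix $f\in C_b^1(\R^d)$, and define the bounded functions
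$$\alpha(z):=\mu_z(f^2),\qquad\beta(z):=\mu_z(f^2\log f^2-2C|\nabla f|^2).$$
We have to show that $\nu(\beta)\le\nu(\alpha)\log\nu(\alpha)$. The mean of an integrable random vector in $\R^3$ lies in the convex hull of its range. So some probability measure on a finite set $S_0\subset S$ gives $\alpha,\beta,w$ the same integrals as $\nu$. The measures $\nu'\ge0$ on $S_0$ with
$$\nu'(1)=1,\qquad\nu'(\alpha)=\nu(\alpha),\qquad\nu'(w)=\nu(w)$$
form a non-empty polytope, whose vertices have at most three atoms. Let $\nu'$ be a vertex maximizing $\nu'(\beta)$. By the definition of $C$,
\[\nu(\beta)\le\nu'(\beta)\le\nu'(\alpha)\log\nu'(\alpha)=\nu(\alpha)\log\nu(\alpha).\qedhere\]
\end{proof}

We will also use a standard bound for a mixture $\rho=a_1\rho_1+a_2\rho_2$ of probability measures with weights $a_1,a_2\ge a_0>0$. Since $\rho_i(f^2)\le\rho(f^2)/a_0$,
$$\Ent_\rho(f^2)\le\sum_ia_i\Ent_{\rho_i}(f^2)+\rho(f^2)\log\frac1{a_0}.$$
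So \eqref{tight} gives
\begin{equation}\label{mix}
\CL(\rho)\le\max_i\CL(\rho_i)+\Big(1+\frac12\log\frac1{a_0}\Big)\CP(\rho).
\end{equation}
That a small weight may cost a logarithmic factor is known from \cite{CM,MSc}. The next lemma quantifies this in terms of the weights and the distance between the atoms.

\begin{lem}\label{Ltwo}
Let $\nu=q\delta_z+p\delta_{z'}$ with $q\ge p>0$, $p+q=1$ and $D:=|z-z'|>0$. Put
$$s:=\log\frac qp,\qquad v:=\frac D2-\frac sD.$$
\begin{enumerate}
\item[$(1)$] Under \eqref{A} with $\lambda=\frac12$, we have $\CL(\mu*\nu)\lesssim\CL(\mu)\{1+(1+s)J(v)\}$.
\item[$(2)$] If $v\ge0$, then $\CL(\gamma_1*\nu)\gtrsim(1+s)J(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u:=\frac D2+\frac sD$. Then $u+v=D$, $u\ge|v|$ and $u^2-v^2=2s$, so that $p\e^{u^2/2}=q\e^{v^2/2}$. We may assume that $z=0$ and $\CL(\mu)<\infty$.

(a) Let $v\ge-1$. By Lemma \ref{Lpair},
$$\Var_\nu(m)\le2pq\{G(u)E(z)+G(v)E(z')\}\le2\max\{pG(u),qG(v)\}\,\E\le30J(|v|)\,\E.$$
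Here $J(|v|)\lesssim J(v)$ and $J(v)\ge\frac12$. Thus \eqref{var} and \eqref{one} give $\CP(\mu*\nu)\lesssim\CL(\mu)J(v)$. Since $1/p\le2\e^s$, assertion (1) follows from \eqref{mix}.

(b) Let $v<-1$. Then $\theta':=2s/D^2>1$ and $\nu(\e^{\theta'|\cdot|^2/2})=2q\le\e^{\theta'}$. So \eqref{M} holds with parameters $\theta'$ and $\sqrt2$. By Theorem \ref{TD}, \eqref{P60}, \eqref{tight} and \eqref{one},
$$\frac{\CL(\mu*\nu)}{\CL(\mu)}\lesssim\Big(\frac{\theta'+1}{\theta'-1}\Big)^2=\frac{u^2}{v^2}=1+\frac{2s}{v^2}\le1+4sJ(v).$$
This completes the proof of (1).

(c) To prove (2), let $d=1$, $z'=D$, $\rho=\gamma_1*\nu$ and $\ell=1/(1+v)$. Let $f$ be $0$ on $(-\infty,u]$, $1$ on $[u+\ell,\infty)$, and linear in between. On $[u,u+\ell]$ we have $q\varphi(x)\le p\varphi(x-D)\le\e\,p\,\varphi(v)$. Hence $\rho((f')^2)\lesssim p/J(v)$. Moreover,
$$\rho(f^2)\ge p\,\Phi(-1),\qquad\rho(f\ne0)\le q\Phi(-u)+p\le\tfrac12q\e^{-u^2/2}+p\le\tfrac32p.$$
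By Jensen's inequality and $1/p=1+\e^s\ge2\e^{s/2}$,
\[\Ent_\rho(f^2)\ge\rho(f^2)\log\frac1{\rho(f\ne0)}\ge p\,\Phi(-1)\Big(\log\frac43+\frac s2\Big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $\ve:=\theta-1$ and $N:=\frac\theta\ve+\frac1{\ve^2(1+R^2)}\ge1$, so that $F(\theta,R)=NJ(R)$.

(a) \emph{Upper bound.} By Lemma \ref{Lred}(2), we may assume that $\nu=\sum_{i=0}^2p_i\delta_{z_i}$ with $p_0\ge\frac13$, where the points need not be distinct. Write $\nu=a_1\nu_1+a_2\nu_2$ with probability measures $\nu_i$ given by
$$a_i\nu_i=\tfrac12p_0\delta_{z_0}+p_i\delta_{z_i},\qquad a_i\ge\tfrac16.$$
By \eqref{mix}, \eqref{P60} and \eqref{one}, it suffices to prove $\CL(\mu*\nu_i)\lesssim NJ(R)\CL(\mu)$. This is clear if $\nu_i$ is a Dirac measure, so let $\nu_i=q\delta_z+p\delta_{z'}$ as in Lemma \ref{Ltwo}.

We have $\nu_i(\e^{\theta|\cdot|^2/2})\le6\e^{\theta R^2/2}$, $q\ge\frac12$ and $p\ge\frac12\e^{-s}$. Since $2\log12<5$, it follows that
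$$|z|\le a:=\sqrt{R^2+5},\qquad|z'|\le b:=\sqrt{a^2+2s/\theta}.$$
Put $y:=\ve(b-a)/2\ge0$. As $D\le a+b$ and $s=\theta(b^2-a^2)/2$,
\begin{equation}\label{vs}
v\le\frac{a+b}2-\frac s{a+b}=a-y,\qquad s=\frac{2\theta}\ve\,ay+\frac{2\theta}{\ve^2}\,y^2.
\end{equation}
Since $\frac{\theta}{\ve^2a^2}=\frac1{\ve a^2}+\frac1{\ve^2a^2}\le N$, we get $1+s\le2N(1+ay)^2$. Furthermore,
$$(1+ay)^2J(a-y)\le\begin{cases}
2(1+ay)^2\e^{-3ay/4}J(a),&0\le y\le a/2,\\
(1+2a^2)^2\e^{a^2/8},&a/2\le y\le2a,\\
16a^2,&y\ge2a.
\end{cases}$$
Each of these bounds is $\lesssim J(a)\le\e^{5/2}J(R)$. Thus $(1+s)J(v)\lesssim NJ(R)$, and Lemma \ref{Ltwo}(1) proves assertion (1).

(b) \emph{Lower bound for $R\ge\sqrt3$.} Now take
$$a:=\sqrt{R^2-2},\qquad b:=a+\frac2{\ve a},\qquad s:=\frac\theta2(b^2-a^2),$$
and let $\nu=q\delta_{-a}+p\delta_b$ with $q/p=\e^s$. Then $\nu(\e^{\theta|\cdot|^2/2})=2q\e^{\theta a^2/2}\le\e^{\theta R^2/2}$. Here $D=a+b$, and the computation in \eqref{vs} with $y=1/a$ gives $v=a-1/a\in[0,R]$ and $s\ge N$. Since $v^2\ge R^2-4$, we have $J(v)\ge\e^{-2}J(R)$. So Lemma \ref{Ltwo}(2) yields $\CL(\gamma_1*\nu)\gtrsim NJ(R)$.

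(c) \emph{Lower bound for $R<\sqrt3$.} In \eqref{lac}, take $r_k=k!$ and $p_k=\eta2^{-k}\e^{-\theta r_k^2/2}$ for $k\ge1$, where $\eta=\frac12\min\{1,\theta R^2\}$. Then $\nu(\e^{\theta|\cdot|^2/2})\le1+\eta\le\e^{\theta R^2/2}$. By Example \ref{EL},
\[\CL(\gamma_1*\nu)\ge\Big(\frac{\theta+1}{\theta-1}\Big)^2\ge\frac N2\gtrsim NJ(R).\qedhere\]
\end{proof}

\subsection{Rearrangement Argument}

Theorem \ref{T3} follows from Lemma \ref{Lred} and the comparison theorem below, which bounds a log-Sobolev constant by a Poincar\'e constant without any loss. We denote by $|A|$ the Lebesgue measure of a set $A\subset\R$.

\begin{thm}\label{TC}
Let $\e^{-U}$ and $\e^{-W}$ be probability densities on $\R$, with $U$ real analytic and $W\in C^1(\R)$ even. Assume that
\begin{equation}\label{comp}
\int_AU''(x)\,\dd x\ge2W'(|A|/2)
\end{equation}
for every finite union $A$ of bounded intervals. Then $\CL(\e^{-U}\dd x)\le\CP(\e^{-W}\dd x)$.
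\end{thm}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\rho_R=\gamma_1*\frac12(\delta_{-R}+\delta_R)$ on $\R$. Its density is
$$\e^{-W(x)}=\e^{-R^2/2}\varphi(x)\cosh(Rx),\qquad W'(x)=x-R\tanh(Rx).$$
Since $W''\le1$, \eqref{one} gives $K(R)\ge1$.

(a) By Lemma \ref{Lred}(1), we may assume that $\nu$ is carried by two points at distance $2r\le2R$. After a rigid motion, $\gamma_1*\nu$ is the product of a standard Gaussian measure on $\R^{d-1}$ and a measure on $\R$ whose density $\e^{-U}$ is proportional to $\varphi(x)\cosh(rx+b)$ for some $b\in\R$. By tensorization, it suffices to consider the latter. We have $U''(x)=1-r^2\cosh^{-2}(rx+b)$. Among sets of measure $2\ell$, the integral of $U''$ is smallest on an interval centered at its minimum point. So $|A|=2\ell$ implies
$$\int_AU''\ge2\ell-2r\tanh(r\ell)\ge2\ell-2R\tanh(R\ell)=2W'(\ell).$$
Theorem \ref{TC} now gives $\CL(\gamma_1*\nu)\le K(R)$. For $\nu=\frac12(\delta_{-z}+\delta_z)$ with $|z|=R$, functions of $\langle x,z\rangle$ show that $\CP(\gamma_1*\nu)\ge K(R)$. So equality holds throughout.

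(b) Let $h(x):=\Phi(x+R)-\Phi(x-R)$ and $T:=\frac14\int h^2\e^W\dd x$. For $\rho_R$, the last term in \eqref{var} equals $\frac14(\int f'h\,\dd x)^2$. Hence $K(R)\le1+T$ by the Cauchy--Schwarz inequality. Taking $f'=\chi h\e^W$, with continuous compactly supported $\chi\ge 0$ increasing to $1$, gives $K(R)\ge T$. Now
$$T=\frac{\sqrt{2\pi}}4\,\e^{R^2/2}\int_\R\frac{h(x)^2\e^{x^2/2}}{\cosh(Rx)}\,\dd x.$$
The integrand is at most $2\e^{-R|x|/2}$ for $|x|\le R$, and at most $2\e^{-R^2/2-(|x|-R)^2/2}$ for $|x|>R$. Substituting $x=y/R$ on $[-R,R]$ and using dominated convergence, we find that the integral is asymptotic to $R^{-1}\int_\R\dd y/\cosh y=\pi/R$. This proves the last assertion.
\end{proof}

To prove Theorem \ref{TC}, we pass to a minimizer as in Rothaus \cite{R}, and apply Talenti's level set method \cite{T} to its logarithmic derivative. The point is that the nonlinear term in the resulting equation integrates to zero over every superlevel set.

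\begin{proof}[Proof of Theorem \ref{TC}]
We may assume that $K:=\CP(\e^{-W}\dd x)<\infty$. Let $\rho$ be the normalized restriction of $\e^{-U}\dd x$ to $I=[-L,L]$. It suffices to prove $\CL(\rho)\le K$ and then let $L\to\infty$. Suppose that $\CL(\rho)>K$.

(a) \emph{The minimizer.} The functional $2K\rho((f')^2)-\rho(f^2\log f^2)$ has a negative infimum on $\{f\in H^1(I):\rho(f^2)=1\}$. On this set,
$$\rho(f^2\log f^2)\le2\log\|f\|_\infty\le2\log\big(1+c_L\,\rho((f')^2)^{1/2}\big)$$
for some constant $c_L$. So a minimizing sequence is bounded in $H^1(I)$ and has a uniformly convergent subsequence. The infimum is therefore attained at some non-constant $f\ge0$. This function belongs to $C^2(I)$ and solves
$$-2K(f''-U'f')-f\log f^2=\kappa f,\qquad f'(\pm L)=0,$$
for some $\kappa\in\R$. At a zero of $f$ we would also have $f'=0$, and Osgood's uniqueness theorem would force $f\equiv0$. Hence $f>0$, and $f$ extends analytically to a neighborhood of $I$.

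Choose $\tau\in\{-1,1\}$ such that $g:=\tau f'/f$ has a positive maximum on $I$. Dividing the equation by $f$ and differentiating, we get
\begin{equation}\label{ode}
-K\big(g'+\tau g^2-U'g\big)'=g,\qquad g(\pm L)=0.
\end{equation}
Being analytic and non-constant, $g$ has finitely many critical points in $I$.

(b) \emph{Level sets.} For $0\le t\le\max g$, let $A_t:=\{x\in I:g(x)>t\}$ and $r(t):=|A_t|/2$. The function $r$ is continuous and strictly decreasing from $\ell:=r(0)$ to $0$. Let $g^*$ be its inverse on $[0,\ell]$, and put $\psi(r):=\int_0^rg^*$. Then $\int_{A_t}g=2\psi(r(t))$ by equimeasurability.

Let $t\in(0,\max g)$ be a regular value of $g$. Then $A_t$ is a finite union of intervals, and $g=t$ at all their endpoints. When \eqref{ode} is integrated over $A_t$, the term $\tau g^2$ cancels, and we obtain
$$K\Big(\sum_{g(x)=t}|g'(x)|+t\int_{A_t}U''\Big)=2\psi(r(t)).$$
The sum has at least two terms, and $\sum_{g(x)=t}|g'(x)|^{-1}=-2r'(t)$. So the Cauchy--Schwarz inequality gives
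$$\sum_{g(x)=t}|g'(x)|\ge\frac{2}{-r'(t)}=-2\psi''(r(t)).$$
Using \eqref{comp} and $t=\psi'(r(t))$, we conclude that
\begin{equation}\label{sub}
K(-\psi''+W'\psi')\le\psi
\end{equation}
on $(0,\ell)$, except at finitely many points.

(c) \emph{Conclusion.} The function $\psi'=g^*$ is continuous, monotone, and $C^1$ off a finite set. Hence it is absolutely continuous. Multiply \eqref{sub} by $\psi\e^{-W}$ and integrate by parts. Since $\psi(0)=\psi'(\ell)=0$,
$$K\int_0^\ell(\psi')^2\e^{-W}\dd x\le\int_0^\ell\psi^2\e^{-W}\dd x.$$
Extend $\psi$ by the positive constant $\psi(\ell)$ on $[\ell,\infty)$, and then to an odd function on $\R$. The extension belongs to $C_b^1(\R)$, has mean zero under $\e^{-W}\dd x$, and satisfies
$$K\int_\R(\psi')^2\e^{-W}\dd x<\int_\R\psi^2\e^{-W}\dd x.$$
This contradicts the definition of $K$.
\end{proof}

\paragraph{Remark 3.1}
(1) For finite $\theta$, Theorem \ref{T1} determines the supremum of $\CL(\gamma_1*\nu)$ under \eqref{M} only up to an absolute factor, and we have no closed formula for it. By Lemma \ref{Lred}(2) and tensorization, the supremum is the same in all dimensions $d\ge2$, and may be taken over measures with at most three atoms in the plane. Indeed, moving the origin to the nearest point of a plane through the atoms only decreases the moment. The exact analogue of Theorem \ref{T3} is false in this class: by part (c) of the proof of Theorem \ref{T1}, which is valid for every $R>0$, the supremum is at least $(\frac{\theta+1}{\theta-1})^2$, and this exceeds $K(R)$ when $\theta$ is close to $1$.

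(2) The proof of Lemma \ref{Lred} does not use that the measures $\mu_z$ are translates of each other. So, for any measurable family of probability measures, the largest log-Sobolev constant of a mixture equals the largest log-Sobolev constant of a mixture of two members of the family.

\end{document}
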